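\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FQSym}{\mathsf{FQSym}}
\newcommand{\QSym}{\mathsf{QSym}}
\newcommand{\Camb}{\mathsf{Camb}}
\newcommand{\SchrCamb}{\mathsf{SchrCamb}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\lt}{\triangleleft}
\newcommand{\para}[1]{\medskip\noindent\framebox{\textsc{#1}}}

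\title{Self-dual Hopf algebras on lattice quotients of the weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cambrian algebra of G.~Chatel and V.~Pilaud is one of many Hopf algebras spanned by the classes of lattice congruences of the weak order on colored permutations. These algebras are indexed by hereditary sets of colored arcs, and they are all free. We determine which of them are cofree and which are self-dual, for any finite set of colors and over any field. Apart from the polynomial ring in one variable, each property holds if and only if the algebra contains the colored Loday--Ronco algebra or its mirror image. In particular, the Cambrian, Baxter-Cambrian and permutree algebras are neither cofree nor self-dual. For the Cambrian algebra, we exhibit a copy of the quasi-symmetric functions in its dual. We also prove the conjecture of Chatel and Pilaud that Cambrian trees with opposite canopies are twin.
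\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

C.~Malvenuto and C.~Reutenauer's Hopf algebra on permutations~\cite{MR} and J.-L.~Loday and M.~Ronco's Hopf algebra on binary trees~\cite{LR} share three structural properties (see~\cite{AS1, AS2}):
\begin{enumerate}[$\star$]
\item \textbf{As algebras}, they are free.
\item \textbf{As coalgebras}, they are cofree, meaning that their graded duals are free algebras.
\item \textbf{As graded Hopf algebras}, they are self-dual, that is, isomorphic to their graded duals.
\end{enumerate}
The smaller algebra on binary sequences has only the first property, since its dual is the commutative algebra~$\QSym$ of quasi-symmetric functions.

N.~Reading~\cite{Rea05} placed these three algebras in a large family, built from lattice congruences of the weak order. G.~Chatel and V.~Pilaud~\cite{CP} let the congruence depend on a sequence of signs. Their main theorem is that the Cambrian classes span a Hopf subalgebra~$\Camb$ of the algebra on signed permutations, and they prove that~$\Camb$ is free. This construction was extended to permutrees~\cite{PP}, to twists~\cite{Pil18}, and finally to decorated noncrossing arc diagrams~\cite{Pil19}. Less is known about the other two properties. L.~Foissy proved that free and cofree Hopf algebras are self-dual~\cite{Foi12}, and his bidendriform bialgebras~\cite{Foi07} give all three properties in some cases, such as S.~Giraudo's Baxter algebra~\cite{Gir}. For~$\Camb$, it is observed in~\cite{CP} that inverting permutations does not give an isomorphism with the dual. To our knowledge, it was not known whether some other map does.

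This paper decides cofreeness and self-duality for all Hopf algebras of lattice congruences on permutations colored by a finite set. Such an algebra is described by a set of arcs, each passing above some dots (marked~$\dn$) and below others (marked~$\up$). Theorem~\ref{thm:main} states that, with one degenerate exception, the algebra is cofree if and only if it is self-dual, if and only if it allows all arcs without~$\up$ or all arcs without~$\dn$. Table~\ref{tab} lists some instances. The framework of~\cite{Pil19} also admits decorations that are not words on a finite set of colors, and we do not treat those.

\begin{table}[h]
\begin{tabular}{l|l|c}
Algebra & Allowed arcs & Cofree, self-dual \\ \hline
Permutations~\cite{MR} & all & yes \\
Binary trees~\cite{LR} & no $\up$ & yes \\
Baxter~\cite{LaR, Gir} & no change of mark & yes \\
Generic rectangulations~\cite{Mee} & at most one change of mark & yes \\
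$k$-twists~\cite{Pil18} & fewer than $k$ marks $\up$ & yes \\
$k$-recoils~\cite{NRT}, sashes~\cite{Law} & finitely many & no \\
Cambrian~\cite{CP} & $-$ marked $\dn$ and $+$ marked $\up$ & no \\
Baxter-Cambrian~\cite{CP} & Cambrian for one of two opposite signs & no \\
Cambrian $\ell$-tuples~\cite{CP} & Cambrian for one of $\ell$ signs & no \\
Permutrees~\cite{PP} & each color forbids a subset of $\{\dn,\up\}$ & no
\end{tabular}
\medskip
\caption{Instances of Theorem~\ref{thm:main}. The first three rows were known.}
\label{tab}
\end{table}

In the first part, we describe these algebras and prove that the condition is sufficient. The methods there are adapted from~\cite{Rea05, Rea15, Pil19, Foi07, Foi12}. Our main contribution is the converse.

In the second part, we treat the Cambrian algebra by an explicit computation. A positive dot followed by a negative one generates a copy of~$\QSym$ in~$\Camb^*$. Thus~$\Camb$ is not self-dual, although it has the Hilbert series of the self-dual algebra on $2$-colored binary trees.

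In the third part, we prove the converse in general. We show that the primitive elements of the dual do not form a free Lie algebra, by reproducing among them the identity $[a,bc]+[b,ca]+[c,ab]=0$ of associative algebras. An independent last section proves the conjecture of~\cite{CP} on twin Cambrian trees.

\part{Hopf algebras of colored arcs}

\section{Colored arcs}

\subsection{Colored permutations and layerings}

Fix a field and a finite non-empty set~$D$ of \emph{colors}. A \emph{colored permutation} is a permutation~$\sigma = \sigma_1 \cdots \sigma_n$ of~$[n]$ in which each value has a color. We draw a \emph{dot} in column~$\sigma_i$ and row~$i$. The words \emph{left} and \emph{right} refer to values, while \emph{before} and \emph{after} refer to positions. The \emph{color word} of~$\sigma$ lists its colors from left to right. A set~$X$ of dots has a \emph{pattern}~$\sigma|_X$, obtained by standardization, and a \emph{range}, the smallest interval of values containing it. Subwords need not be contiguous.

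The \emph{inversion poset} of~$\sigma$ is given by~$j \prec i$ when~$j > i$ and~$j$ is before~$i$. Its cover relations~$j \to i$ are the \emph{edges} of~$\sigma$, and such an edge \emph{spans} the interval~$[i,j]$. Every descent is an edge. Write~$\sigma \oplus \sigma'$ for the shifted concatenation. The connected components of the inversion poset are the summands of the finest decomposition of~$\sigma$ under~$\oplus$. In particular, they are intervals of values. We call~$\sigma$ \emph{connected} if it has exactly one component.

\begin{definition}
A \emph{layering} of~$\sigma$ is an ordered partition~$(X_1, \dots, X_r)$ of its dots into possibly empty \emph{pieces}, such that no edge goes from a piece to an earlier piece.
\end{definition}

\subsection{Arcs}

\begin{definition}
An \emph{arc} is a word on~$D$ of length at least~$2$, in which each letter except the first and the last carries a mark~$\dn$ or~$\up$. It is \emph{short} if it has length~$2$. A \emph{minor} of an arc is an arc obtained by deleting letters and erasing the marks of the new first and last letters. A set of arcs is \emph{hereditary} if it is closed under minors.
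\end{definition}

Let~$\cA^\dn$ be the set of arcs with no mark~$\up$, and~$\cA^\up$ the set of arcs with no mark~$\dn$.

If~$j \to i$ is an edge, each dot with value strictly between~$i$ and~$j$ is either before~$j$ or after~$i$. We mark it~$\dn$ in the first case and~$\up$ in the second. The color word of~$[i,j]$ with these marks is the \emph{arc of the edge}. Given a hereditary set~$L$, a colored permutation is \emph{admissible} if the arcs of all its edges belong to~$L$.

\begin{lemma}
\label{lem:edges}
Let~$\sigma$ be a colored permutation.
\begin{enumerate}[(i)]
\item The span of any edge lies in the span of a descent, and its arc is a minor of the arc of this descent. Hence~$\sigma$ is admissible as soon as the arcs of its descents are in~$L$.
\item Let~$(B,X,C)$ be a layering of~$\sigma$. The edges of~$\sigma|_X$ are the edges of~$\sigma$ inside~$X$. On the arc in~$\sigma$ of such an edge, the dots of~$B$ are marked~$\dn$ and those of~$C$ are marked~$\up$. If~$\sigma$ is admissible, then so is~$\sigma|_X$.
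\end{enumerate}
\end{lemma}

\begin{proof}
For an edge~$j \to i$, each entry of the factor of~$\sigma$ from~$j$ to~$i$ is at least~$j$ or at most~$i$. This factor thus contains a descent~$j'i'$ with~$j' \ge j$ and~$i' \le i$. It gives the same marks to the dots between~$i$ and~$j$, which proves~(i). For~(ii), the set~$X$ is convex in the inversion poset, which gives the claim on edges. A dot~$y$ marked~$\up$ on the edge~$j \to i$ satisfies~$j \prec y$, so it is not in~$B$. Similarly, a dot marked~$\dn$ is not in~$C$. Finally, the arcs of~$\sigma|_X$ are minors of arcs of~$\sigma$.
\end{proof}

\begin{definition}
Consider~$m$ arcs, each ending with the color that starts the next one. Glue them into a single word along these letters. Its $m+1$ unmarked letters are the \emph{joints}. The associated \emph{caterpillar} is the permutation with this color word that lists the dots marked~$\dn$ increasingly, then the joints decreasingly, then the dots marked~$\up$ increasingly.
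\end{definition}

A caterpillar is connected, and the arcs of its descents are the $m$ given arcs. It is thus admissible if and only if these arcs are in~$L$. Its dots marked~$\dn$ are minimal in the inversion poset, and those marked~$\up$ are maximal. Lemma~\ref{lem:edges}\,(ii) gives the following statement.

\begin{lemma}
\label{lem:thicken}
Let~$(B,X,C)$ be a layering of an admissible permutation, whose piece~$X$ has a caterpillar as its pattern. Add to this caterpillar the dots of~$B$ and~$C$ in the range of~$X$, marked~$\dn$ and~$\up$ respectively. The result is an admissible caterpillar with the same joints.
\end{lemma}

\subsection{Lattice congruences}

We use the following results of N.~Reading~\cite[Thm.~4.1 and Cor.~4.5]{Rea15}, see also~\cite[Sect.~2]{Pil19}. Fix a color word of length~$n$, and consider arcs located on intervals of~$[n]$. The lattice congruences of the weak order correspond bijectively to the sets~$\mathcal{I}$ of located arcs that are closed under restriction to subintervals. The congruence of~$\mathcal{I}$ is generated by the exchanges of the two letters of a descent whose arc is not in~$\mathcal{I}$. A permutation is minimal in its class if and only if the arcs of all its descents are in~$\mathcal{I}$.

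A hereditary set~$L$ thus defines a lattice congruence for each color word. We denote their union by~$\equiv_L$. By Lemma~\ref{lem:edges}\,(i), the minimal elements of its classes are the admissible permutations.

\begin{example}
\label{exm:camb}
Take~$D = \{-,+\}$. The Cambrian congruence~\cite{CP} exchanges two consecutive letters when some intermediate value is negative and after them, or positive and before them. It is~$\equiv_L$ for the set~$L$ of arcs whose inner negative letters are all marked~$\dn$ and whose inner positive letters are all marked~$\up$.
\end{example}

\section{Hopf algebras}

\subsection{Subalgebras of $\FQSym_D$}

The Hopf algebra~$\FQSym_D$ has a basis~$(\F_\sigma)$ indexed by the colored permutations. Its product is the shifted shuffle and its coproduct is the standardized deconcatenation, each dot keeping its color. Let~$\E_\sigma$ be the sum of the~$\F_\tau$ over all~$\tau \ge \sigma$ in weak order, that is, over the linear extensions of the inversion poset of~$\sigma$. This is again a basis. Shuffling and cutting linear extensions gives the classical formulas (compare~\cite{AS1, Foi13})
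\begin{equation}
\label{eq:E}
\E_\sigma \cdot \E_{\sigma'} = \E_{\sigma \oplus \sigma'}
\qquad\text{and}\qquad
\triangle \E_\sigma = \sum_{(X,Y) \text{ layering of } \sigma} \E_{\sigma|_X} \otimes \E_{\sigma|_Y}.
\end{equation}

Denote by~$H_L$ the span of the sums of the~$\F_\tau$ over the classes of~$\equiv_L$. That~$H_L$ is a Hopf subalgebra goes back to~\cite{Rea05} for one color and to~\cite{Pil19} in general. Its freeness also follows from the recent theorem of B.-F.~Yu and G.-S.~Zhou on Hopf subalgebras of free Hopf algebras~\cite{YZ}.

\begin{proposition}
\label{prop:subalgebra}
For any hereditary set~$L$, the space~$H_L$ is a Hopf subalgebra of~$\FQSym_D$, freely generated by the~$\E_\sigma$ with~$\sigma$ connected and admissible. Conversely, in characteristic zero, if the class sums of a family of lattice congruences (one for each color word) span a Hopf subalgebra, then this family is~$\equiv_L$ for a hereditary set~$L$.
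\end{proposition}

\begin{proof}
For a lattice congruence, the projection to the minimum of a class is order preserving. Hence~$\E_\sigma$ is a sum of class sums when~$\sigma$ is minimal in its class. By triangularity, these~$\E_\sigma$ span the same space as the class sums. The first statement now follows from~\eqref{eq:E} and Lemma~\ref{lem:edges}\,(ii).

Conversely, \eqref{eq:E} shows in characteristic zero that the set of minimal permutations is closed under~$\oplus$ and under restriction to pieces of layerings. Let~$\gamma_\alpha$ be the caterpillar of a single arc~$\alpha$, and let~$L$ be the set of arcs~$\alpha$ such that~$\gamma_\alpha$ is minimal. A located copy of~$\alpha$ is the arc of the only descent of~$\iota \oplus \gamma_\alpha \oplus \iota'$, for suitable increasing permutations~$\iota, \iota'$. This permutation is minimal if and only if~$\gamma_\alpha$ is. The congruences are thus determined by~$L$, and~$L$ is closed under restriction to subintervals. It is also closed under deletion of inner letters, since these are minimal or maximal in the inversion poset of~$\gamma_\alpha$.
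\end{proof}

We have~$H_L \subseteq H_{L'}$ if and only if~$L \subseteq L'$. The algebra~$H_{\cA^\dn}$ is the $D$-colored Loday--Ronco algebra, and~$H_{\cA^\up}$ is its mirror image. If~$|D| = 1$ and~$L = \varnothing$, then~$H_L$ is a polynomial ring in one primitive variable. Its dual is the algebra of divided powers, so it is cofree or self-dual exactly in characteristic zero. Our main result covers all other cases.

\begin{theorem}
\label{thm:main}
Let~$L$ be a hereditary set of arcs on a finite set~$D$ of colors, with~$|D| \ge 2$ or~$L \ne \varnothing$. Over any field, the following assertions are equivalent:
\begin{enumerate}[(i)]
\item $H_L$ is cofree;
\item $H_L$ is self-dual;
\item $L$ contains~$\cA^\dn$ or~$\cA^\up$.
\end{enumerate}
\end{theorem}

Since~$H_L$ is free, (ii) implies~(i). We show in Section~\ref{subsec:cofree} that (iii) implies~(i) and that (i) implies~(ii). Part~\ref{part:converse} shows that (i) implies~(iii).

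\begin{corollary}
\label{coro:one}
With one color and~$L \ne \varnothing$, the algebra~$H_L$ is self-dual if and only if~$L$ is infinite.
\end{corollary}

\begin{proof}
An infinite~$L$ contains arcs with arbitrarily many occurrences of one of the two marks. By heredity, it contains all arcs using only this mark.
\end{proof}

\subsection{The dual algebra}

Let~$A$ be the graded dual of~$H_L$, and let~$(\M_\sigma)$ be the basis dual to~$(\E_\sigma)$, indexed by the admissible permutations. We dualize~\eqref{eq:E}.

\para{Product}
The product~$\M_{\sigma_1} \cdots \M_{\sigma_r}$ is the sum of~$\M_\rho$ over all admissible~$\rho$ and all layerings of~$\rho$ whose pieces have patterns~$\sigma_1, \dots, \sigma_r$. If~$\sigma, \sigma'$ are connected, the disconnected terms of~$\M_\sigma \M_{\sigma'}$ are~$\M_{\sigma \oplus \sigma'}$ and~$\M_{\sigma' \oplus \sigma}$. We denote by~$\M_\sigma \bullet \M_{\sigma'}$ the sum of the connected terms.

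\para{Coproduct}
The coproduct~$\triangle \M_\rho$ is the sum of~$\M_\sigma \otimes \M_{\sigma'}$ over the decompositions~$\rho = \sigma \oplus \sigma'$. The Lie algebra~$\Prim(A)$ of primitive elements is therefore spanned by the~$\M_\sigma$ with~$\sigma$ connected. Its bracket is~$[u,v] = u \bullet v - v \bullet u$.

\subsection{Cofree algebras}
\label{subsec:cofree}

The next proof uses one half of a bidendriform structure, as in~\cite{Foi07, Gir}.

\begin{proposition}
If~$L$ contains~$\cA^\dn$ or~$\cA^\up$, then~$A$ is free.
\end{proposition}

\begin{proof}
Let~$\Q_\sigma \in A$ be dual to the sum of the class of~$\sigma$. The product~$\Q_\sigma \Q_{\sigma'}$ is the sum of the~$\Q_\rho$ such that~$\rho$ is a word with pattern~$\sigma$ followed by a word with pattern~$\sigma'$. The coproduct cuts the values of~$\sigma$ into~$[1,t]$ and~$[t+1,n]$, for~$0 \le t \le n$.

Assume that~$\cA^\dn \subseteq L$. Two letters can then be exchanged only if some letter comes after them, so the last letter~$\sigma_n$ depends only on the class of~$\sigma$. On the augmentation ideal~$A_+$, we can thus define
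\[
\lambda(\Q_\sigma) = \sum_{0 \le t < \sigma_n} \Q_{\sigma|_{[1,t]}} \otimes \Q_{\sigma|_{[t+1,n]}} \in A \otimes A_+.
\]
This is a left coaction. It satisfies~$\lambda(ab) = \triangle(a)\lambda(b)$ for~$a \in A$ and~$b \in A_+$, since the last dot of each term of~$ab$ comes from~$b$. Hence~$A_+$ is a left Hopf module. By the fundamental theorem on Hopf modules~\cite[Thm.~4.1.1]{Swe}, multiplication is an isomorphism~$A \otimes V \to A_+$, where~$V$ is the graded space of coinvariants. By induction on the degree, $A$ is the tensor algebra on~$V$.

If~$\cA^\up \subseteq L$, the first letter is invariant. The cuts with~$t \ge \sigma_1$ then make~$A_+$ a right Hopf module, and we conclude in the same way.
\end{proof}

The following statement is due to L.~Foissy~\cite{Foi12}, who works in characteristic different from~$2$. We recall his argument in a form valid over any field.

\begin{proposition}
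A connected graded Hopf algebra~$H$, with finite dimensional components, which is free and cofree is self-dual.
\end{proposition}

\begin{proof}
The dual~$H^*$ is free and cofree with the same Hilbert series. We define a Hopf morphism~${\varphi : H \to H^*}$ on free generators, degree by degree. Assume that it is bijective in degrees less than~$n$. By freeness, it maps the decomposable elements of degree~$n$ bijectively to those of~$H^*$, and it matches the primitive ones among them. By cofreeness, the spaces of primitive elements of degree~$n$ have the same dimension in~$H$ and~$H^*$.

Choose the generators of degree~$n$ so that some of them form a basis of the primitive elements modulo the decomposable primitive elements. Send these to a similar basis in~$H^*$. For any other generator~$v$, with reduced coproduct~$\tilde\triangle v$, the tensor~$(\varphi \otimes \varphi)\tilde\triangle v$ is a $2$-cocycle of the cobar complex of~$H^*$. Since~$H^*$ is cofree, it is the reduced coproduct of some element, which we take as~$\varphi(v)$. The kernel of~$\varphi$ in degree~$n$ consists of primitive elements, on which~$\varphi$ is injective. Thus~$\varphi$ is bijective in degree~$n$.
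\end{proof}

\part{The Cambrian algebra}

\section{Quasi-symmetric functions in the dual Cambrian algebra}

In this section, $L$ is the set of Example~\ref{exm:camb}, so that~$H_L = \Camb$ and~$A = \Camb^*$. Positive values are overlined and negative values are underlined. Order relations refer to the inversion poset.

\begin{lemma}
\label{lem:camb}
Consider two incomparable dots of an admissible permutation. If they have a common upper bound, the left one is negative. If they have a common lower bound, the right one is positive.
\end{lemma}

\begin{proof}
Let~$b < c$ be incomparable, with common upper bound~$a$, so that~$a < b < c$. A chain of edges from~$c$ to~$a$ avoids~$b$, so one of its edges has~$b$ as an inner dot. Since~$b$ is before~$c$, it is marked~$\dn$ on this edge, and is therefore negative. The other statement is symmetric.
\end{proof}

Let~$\cB$ be the set of admissible permutations that have a least dot, which is positive, and a greatest dot, which is negative.

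\begin{theorem}
\label{thm:qsym}
The span of~$\{\M_\sigma \mid \sigma \in \cB\}$ is an associative algebra for~$\bullet$, and~$\Camb^*$ contains its quasi-shuffle Hopf algebra in the sense of~\cite{Hof}. In particular, $\Camb^*$ has a Hopf subalgebra isomorphic to~$\QSym$, with all degrees doubled.
\end{theorem}

\begin{proof}
Take~$\sigma_1, \dots, \sigma_r, \tau_1, \dots, \tau_s \in \cB$, and consider a layering~$(X,Y)$ of an admissible~$\rho$ with patterns~$\sigma_1 \oplus \dots \oplus \sigma_r$ and~$\tau_1 \oplus \dots \oplus \tau_s$. Suppose that two summands of~$X$ were joined by edges to the same summand of~$Y$. Their least dots would be positive and incomparable, and both would be below the greatest dot of that summand. This contradicts Lemma~\ref{lem:camb}. Symmetrically, no two summands of~$Y$ are joined to the same summand of~$X$.

Each component of~$\rho$ thus consists of one~$\sigma_i$, or of one~$\tau_j$, or of one~$\sigma_i$ joined to one~$\tau_j$. In the last case, the least dots of~$\sigma_i$ and~$\tau_j$ are positive and have a common upper bound, so they are comparable. The same holds for their greatest dots, so this component belongs to~$\cB$.

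This shows that the span of the~$\M_\sigma$ with~$\sigma \in \cB$ is closed under~$\bullet$, and that the product of two concatenations is their quasi-shuffle. For~$u,v,w$ in this span, the connected part of~$(uv)w$ is~$(u \bullet v) \bullet w$, and that of~$u(vw)$ is~$u \bullet (v \bullet w)$. Hence~$\bullet$ is associative.

Finally, let~$g_k$ be the $k$th power of~$g_1 = \M_{\overline{2}\underline{1}}$ for~$\bullet$. It is non-zero, since the decreasing permutation of size~$2k$ with alternating signs appears in it with coefficient~$1$. Send the monomial quasi-symmetric function~$M_{(k_1, \dots, k_r)}$ to~$g_{k_1} \oplus \dots \oplus g_{k_r}$, where~$\oplus$ is extended multilinearly. This is an injective Hopf morphism.
\end{proof}

\begin{example}
The primitive elements~$g_1 = \M_{\overline{2}\underline{1}}$ and~$g_2 = \M_{\overline{4}\underline{3}\overline{2}\underline{1}} + \M_{\overline{4}\underline{2}\overline{3}\underline{1}}$ commute. This is a relation of degree~$6$ in~$\Camb^*$.
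\end{example}

\begin{corollary}
Over any field, the Cambrian algebra and the Schr\"oder-Cambrian algebra~$\SchrCamb$ of~\cite{CP} are neither cofree nor self-dual.
\end{corollary}

\begin{proof}
The elements~$g_2$ and~$g_1 \oplus g_1$ of~$\Camb^*$ commute, have the same degree, and are linearly independent. Since~$\Camb$ is a quotient of~$\SchrCamb$~\cite[Part~3]{CP}, they also lie in~$\SchrCamb^*$. Such a pair cannot exist in a graded algebra whose product is injective on the tensor square of each homogeneous component. Free algebras have this property. So do~$\Camb$ and~$\SchrCamb$, because a term of a shifted shuffle determines its two factors once their sizes are known.
\end{proof}

\part{The general obstruction}
\label{part:converse}

In this part, $L$ contains neither~$\cA^\dn$ nor~$\cA^\up$, and~$|D| \ge 2$ or~$L \ne \varnothing$. We prove that~$A$ is not free.

\section{A cyclic identity}

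\subsection{Reduction to Lie algebras}

It suffices to work over the rationals. Indeed, let~$R(t)$ be the Hilbert series of~$A$ and~$V(t)$ that of~$A_+/A_+^2$. Then~$R \le 1/(1-V)$ coefficientwise, with equality if and only if~$A$ is free. The structure constants of~$A$ are integers independent of the field, so~$V$ is smallest over the rationals. Thus freeness over any field implies freeness over the rationals.

In characteristic zero, the primitive elements of a free and cofree connected graded Hopf algebra form a free Lie algebra~\cite{Foi12}. Subalgebras of free Lie algebras are free by the Shirshov--Witt theorem~\cite[Chap.~2]{Reu}. As~$A$ is cofree, its freeness would therefore imply the following property.
\begin{enumerate}
\item[(FL)] Every graded Lie subalgebra of~$\Prim(A)$ is free on any minimal homogeneous generating set.
\end{enumerate}
We show that~(FL) fails. Note that~(FL) is inherited when we keep only a subset of the colors.

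\begin{lemma}
\label{lem:short}
If some short arc is not in~$L$, then~(FL) fails.
\end{lemma}

\begin{proof}
Our assumptions force~$|D| \ge 2$. Assume~(FL). For distinct colors~$d,e$, the corresponding elements~$x,y$ of degree~$1$ generate a free Lie algebra of rank~$2$.

Suppose that~$dd \notin L$. Then no edge of an admissible permutation spans two dots colored~$d$. Consider a connected admissible permutation with one dot colored~$e$ and all others colored~$d$. Each of the latter is joined to the former, with no dot in between. There are thus at most two of them. Hence~$(\ad x)^3 y = 0$, a contradiction.

Suppose now that~$de \notin L$ with~$d \ne e$, and keep only these two colors. In a connected permutation, any two consecutive values are spanned by an edge. Connected admissible permutations therefore have color words of the form~$e \cdots e\, d \cdots d$. Let~$\mathfrak{m}$ be the span of the connected~$\M_\sigma$ that use both colors. If~$\sigma,\sigma'$ both use both colors, then~$\sigma \oplus \sigma'$ is not a pattern of a connected admissible permutation. Taking connected parts of triple products, we see that~$\bullet$ is associative on~$\mathfrak{m}$.

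Let~$u = [x,y]$ and~$v = [x,u]$, which lie in~$\mathfrak{m}$. The element~$u \bullet u$ commutes with~$u$ and has a different degree, so it vanishes by~(FL). Each term in the expansion of~$(\ad u)^3 v$ contains~$u \bullet u$, so~$(\ad u)^3 v = 0$. This is false in the free Lie algebra on~$x,y$.
\end{proof}

From now on, $L$ contains all short arcs.

\subsection{Blocks}

\begin{definition}
A \emph{block family} consists of a set~$\cS$ of connected admissible permutations, of a partition of the colors into \emph{light} and \emph{heavy} ones, and of an interval of values in each member of~$\cS$, called its \emph{core}, such that:
\begin{enumerate}
\item[(B1)] all members have the same number~$w > 0$ of heavy dots, the same number of light dots left of all heavy dots, and the same number of light dots right of all heavy dots;
\item[(B2)] the color word of a core is never a subword of the letters marked~$\dn$, nor of the letters marked~$\up$, in an arc of~$L$.
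\end{enumerate}
\end{definition}

A \emph{block} of an admissible permutation is a piece of a layering whose pattern is in~$\cS$. Its \emph{core} is the range of the dots forming the core of its pattern. Two blocks~$X,Y$ are \emph{separated} if the range of each is disjoint from the core of the other. We then write~$X < Y$ if the core of~$X$ is left of the core of~$Y$. When all edges between two sets~$X,Y$ have the same direction, let~$s(X,Y)$ be~$1$ if they go from~$X$ to~$Y$, $-1$ if they go from~$Y$ to~$X$, and~$0$ if there is none.

Let~$U$ be the span of the~$\M_\sigma$ for~$\sigma \in \cS$. Define a bilinear map~$\lt : U \times U \to \Prim(A)$ by
\[
\M_\sigma \lt \M_\tau = \sum s(X,Y) \, \M_\rho.
\]
The sum runs over all admissible~$\rho$ and all partitions of~$\rho$ into blocks~$X < Y$ with patterns~$\sigma,\tau$, such that~$(X,Y)$ or~$(Y,X)$ is a layering. Define~$J : U^{\otimes 3} \to \Prim(A)$ by
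\[
J(u_1 \otimes u_2 \otimes u_3) = [u_1, u_2 \lt u_3] + [u_2, u_3 \lt u_1] + [u_3, u_1 \lt u_2].
\]
On basis elements, each of these brackets expands as
\begin{equation}
\label{eq:bracket}
[\M_\sigma, \M_\tau \lt \M_{\tau'}] = \sum s(Y,Z) \, s(X, Y \cup Z) \, \M_\rho.
\end{equation}
Here~$\rho$ is connected, admissible, and partitioned into blocks~$X,Y,Z$ with patterns~$\sigma,\tau,\tau'$. The blocks~$Y < Z$ are joined by an edge, and one of the four orders with~$X$ first or last is a layering. This order is then unique, and it determines the sign. We call~$X$ the \emph{outer} block. The term is \emph{tangled} if~$X$ fails to be separated from at least one of~$Y$ and~$Z$.

\begin{lemma}
\label{lem:cyclic}
For any~$\xi \in U^{\otimes 3}$, the terms of~$J(\xi)$ that are not tangled cancel.
\end{lemma}

\begin{proof}
Fix a connected admissible~$\rho$, partitioned into pairwise separated blocks~$X < Y < Z$ that form a layering in some order. Fix also a labeling of these blocks by the three tensor factors.

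An edge between~$X$ and~$Z$ spans the core of~$Y$. By Lemma~\ref{lem:edges}\,(ii) and~(B2), if there is such an edge, then~$Y$ is in the middle of every layering by these three blocks. This has two consequences. First, no term has~$Y$ as its outer block. Second, either~$s(X,Z) = 0$ or~$s(X,Z) = s(X,Y) = s(Y,Z)$.

Since~$\rho$ is connected, $s(X,Y)$ and~$s(Y,Z)$ are thus non-zero. Moreover, $s(X, Y \cup Z) = s(X,Y)$ and~$s(Z, X \cup Y) = s(Z,Y)$. The terms with outer blocks~$X$ and~$Z$ both occur if the labels of~$(X,Y,Z)$ are a cyclic shift of~$(1,2,3)$, and neither occurs otherwise. They involve the same coefficient of~$\xi$, and their signs~$s(Y,Z)s(X,Y)$ and~$s(X,Y)s(Z,Y)$ are opposite.
\end{proof}

The \emph{symmetrization} of~$\xi \in U^{\otimes 3}$ is the sum of its six images under permutations of the factors.

\begin{proposition}
\label{prop:criterion}
Suppose that a block family admits a tensor~$\xi \in U^{\otimes 3}$ with non-zero symmetrization, such that the tangled terms of~$J(\xi)$ cancel. Then~(FL) fails.
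\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cyclic}, we have~$J(\xi) = 0$. Assume~(FL), and let~$W$ be a graded complement of~$[U,U]$ in~$[U,U] + U \lt U$. The number of heavy dots is a grading of~$A$, for which~$U$ has degree~$w$ and~$W$ has degree~$2w$. Homogeneous bases of~$U$ and~$W$ therefore form a minimal generating set of a Lie subalgebra, which is then free on this set. Thus~$[U,W] \simeq U \otimes W$ meets~$[U,[U,U]]$ trivially. Writing~$\xi = \sum u_1 \otimes u_2 \otimes u_3$, we deduce that
\begin{equation}
\label{eq:trivial}
\sum \big( u_1 \otimes (u_2 \lt u_3) + u_2 \otimes (u_3 \lt u_1) + u_3 \otimes (u_1 \lt u_2) \big) \in U \otimes [U,U].
\end{equation}

For~$\sigma,\tau \in \cS$ with~$\sigma$ of size~$n$, write~$\sigma = \alpha \, n \, \beta$. Write~$\tau$, shifted by~$n$, as~$\alpha' (n+1) \beta'$. Define
\[
\sigma \vee \tau = \alpha \, \alpha' \, (n+1) \, n \, \beta \, \beta'.
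\]
Its descents are those of~$\sigma$, those of~$\tau$, and one more with a short arc. By Lemma~\ref{lem:edges}\,(i), it is admissible, and~$n+1 \to n$ is the only edge between its left side~$\sigma$ and its right side~$\tau$.

We claim that the two sides form the only partition of~$\sigma \vee \tau$ into two blocks. In any such partition, one block does not contain both~$n$ and~$n+1$. Being connected, it lies in one side. By~(B1), it contains all heavy dots of this side. The other block then consists of the other side and of some light dots of the first. By~(B1) again, there are no such light dots.

Define~$\partial : A \to U \otimes U$ by sending~$\M_\rho$ to the sum of~$\M_\sigma \otimes \M_\tau + \M_\tau \otimes \M_\sigma$ over all~$\sigma,\tau \in \cS$ with~$\rho = \sigma \vee \tau$. For~$u,v \in U$, the claim gives
\[
\partial(uv) = u \otimes v + v \otimes u
\qquad\text{and}\qquad
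\partial(u \lt v) = -(u \otimes v + v \otimes u).
\]
In particular, $\partial$ vanishes on~$[U,U]$. Applying~$\mathrm{id} \otimes \partial$ to~\eqref{eq:trivial} shows that the symmetrization of~$\xi$ is zero, a contradiction.
\end{proof}

\section{Construction of block families}

\subsection{Rigid blocks}

In two situations, tangled terms can be avoided altogether.

\begin{lemma}
\label{lem:rigid}
Property~(FL) fails if~$|D| = 1$, or if every word on~$D$ of length at least~$2$ is the color word of an arc of~$L$.
\end{lemma}

\begin{proof}
We construct a block family~$\cS = \{P\}$, with all colors heavy, such that any two blocks of a layering are separated. Proposition~\ref{prop:criterion} then applies to~$\xi = \M_P^{\otimes 3}$.

If~$|D| = 1$, then~$L$ is finite, as in the proof of Corollary~\ref{coro:one}. Let~$P$ be the caterpillar of a longest arc of~$L$, with all of~$P$ as its core. Then~(B2) holds. By Lemma~\ref{lem:thicken}, the range of a block contains no other dot, so the ranges of two blocks are disjoint.

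In the second case, let~$\omega$ be a word containing each color once. Since~$L$ is hereditary and contains neither~$\cA^\dn$ nor~$\cA^\up$, there is~$\kappa \ge 1$ such that~$\omega^\kappa$ is never a subword of the letters marked~$\dn$, nor of the letters marked~$\up$, in an arc of~$L$. Let~$P$ be the caterpillar of an arc of~$L$ with color word~$\omega^{3\kappa}$, with the middle third as its core.

Consider two blocks~$X,Y$ of a layering. By Lemma~\ref{lem:thicken}, the dots of one block that lie in the range of the other do not contain~$\omega^\kappa$. If the range of~$Y$ met the core of~$X$, then it would either lie in the range of~$X$ or contain an outer third of~$X$. Both are impossible.
\end{proof}

\subsection{Walls and clusters}

It remains to treat the case where some word of length at least~$2$ is not the color word of an arc of~$L$. Replace~$D$ by a minimal subset with this property. By Lemma~\ref{lem:rigid}, we can assume that~$|D| \ge 2$. Blocks may now overlap at length. We first show that they can be forced to overlap in step, and then cancel the overlaps by adding dots.

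Fix a color~$d$, declared light, and let~$z$ be a word containing each other color once. The other colors are heavy. By minimality of~$D$, the word~$z^N$ is the color word of an arc of~$L$ for all~$N \ge 2$. By heredity, there is~$\kappa \ge 1$ such that no arc of~$L$ contains~$(dz)^\kappa$ in its color word. Fix pairwise coprime integers~$m_1, m_2, m_3 > \kappa$, and set
\[
k_0 = 4(m_1m_2m_3 + \kappa + 4)
\qquad\text{and}\qquad
m = 3k_0.
\]

Let~$f(N)$ be the largest~$k$ such that~$(dz^N)^k d$ is a subword of the color word of an admissible caterpillar with~$m$ arcs. It is finite by the choice of~$\kappa$, and it is non-increasing in~$N$. It is at least~$k_0$, since we can alternate a short arc, an arc with color word~$z^N$, and another short arc. We can thus fix~$N \ge 1$ and~$k \ge k_0$ with~$f(N) = f(3N) = k$.

Choose an admissible caterpillar~$P_0$ with~$m$ arcs, and an occurrence of~$(dz^{3N})^k d$ in it. For~$p \in [k]$, the $p$th \emph{wall} is the range of the middle third of the $p$th factor~$z^{3N}$ of this occurrence. The walls cut the rest of the range into \emph{sites}, numbered~$0, \dots, k$ from left to right. Each site contains a light dot. The sites~$1, \dots, k-1$ are called \emph{inner}. Walls are delimited by heavy dots, so walls and sites still make sense after light dots are added.

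Consider the admissible caterpillars obtained from~$P_0$ by adding marked light dots in inner sites. For such a caterpillar~$P$, let~$I(P)$ be the set of pairs~$(p,\epsilon)$ such that one more light dot with mark~$\epsilon$ can be added in the inner site~$p$ without losing admissibility. By heredity, $I(P)$ can only shrink when dots are added. We fix~$P$ such that~$I = I(P)$ is minimal for inclusion. Then~$I$ no longer changes when dots are added, so we can add dots of the types in~$I$ in any prescribed numbers.

Let~$\cS$ be the set of admissible permutations with a layering~$(B,X,C)$ such that~$X$ has pattern~$P$ and~$B \cup C$ consists of light dots in inner sites of~$X$. These permutations are connected and satisfy~(B1). Put~$h = \lfloor k/2 \rfloor$, and let the core extend from wall~$h$ to wall~$h + \kappa$. It contains~$(dz)^\kappa$, so~(B2) holds. A block of this family has walls and sites, which are intervals of values of the ambient permutation.

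\begin{definition}
List the light dots of a permutation from left to right. Cut this list between two consecutive light dots whenever the colors between them contain the subword~$z^N$. The parts are the \emph{clusters}. We number them by consecutive integers from left to right.
\end{definition}

By the choice of~$\kappa$, the span of an edge of an admissible permutation meets at most~$\kappa$ clusters.

\begin{lemma}
\label{lem:clusters}
Let~$X$ be a block of an admissible permutation~$\rho$. The walls of~$X$ contain no light dot of~$\rho$. Moreover, there is an integer~$o(X)$ such that, for~$0 \le p \le k$, the light dots of~$\rho$ in site~$p$ of~$X$ belong to cluster~$o(X)+p$. They form this whole cluster if the site is inner.
\end{lemma}

\begin{proof}
The block~$X$ contains a copy of~$P$ with the same range, which is a piece of a finer layering. By Lemma~\ref{lem:thicken}, the color word of~$\rho$ on this range is that of an admissible caterpillar with~$m$ arcs. It therefore avoids the subword~$(dz^N)^{k+1}d$.

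A light dot in a wall would have a copy of~$z^N$ on each side within the corresponding factor~$z^{3N}$, and would create this subword. So would a subword~$dz^Nd$ inside a site, together with the~$k$ walls. Thus the list of light dots is cut at each wall, and is not cut inside a site.
\end{proof}

The range of~$X$ thus lies strictly between clusters~$o(X)-1$ and~$o(X)+k+1$. Its core contains clusters~$o(X)+h, \dots, o(X)+h+\kappa-1$ and meets no other. This gives the following facts, for blocks~$X,Y$ of~$\rho$.
\begin{enumerate}
\item[(C1)] If~$|o(X) - o(Y)| \ge k/2 + \kappa + 3$, then~$X$ and~$Y$ are separated.
\item[(C2)] If~$X < Y$, then~$o(Y) - o(X) \ge k/2$. If moreover an edge joins~$X$ and~$Y$, then~$o(Y) - o(X) \le k + \kappa + 1$.
\item[(C3)] No edge joins~$X$ to a dot of a cluster~$q$ with~$q < o(X) - \kappa$ or~$q > o(X) + k + \kappa$.
\end{enumerate}

\subsection{Cancelling the tangled terms}

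For an inner site~$p$, define a linear operator~$T_{p,\up}$ on~$U$ as follows. The element~$T_{p,\up}\M_\sigma$ is the sum of~$\M_\rho$ over all admissible~$\rho$ and all layerings~$(X,\{x\})$ of~$\rho$, where~$X$ has pattern~$\sigma$ and~$x$ is a light dot in site~$p$ of~$X$. Define~$T_{p,\dn}$ in the same way with the layerings~$(\{x\},X)$.

\begin{lemma}
\label{lem:operators}
These operators have the following properties.
\begin{enumerate}[(i)]
\item $T_{p,\epsilon}$ and~$T_{p',\epsilon'}$ commute if~$\epsilon \ne \epsilon'$, or if~$|p - p'| > \kappa$.
\item Any product of operators indexed by~$I$ sends~$\M_P$ to a non-zero combination with non-negative coefficients.
\item In a layering of an admissible permutation, suppose that an inner site~$p$ of a block contains a light dot of a later (resp.~earlier) piece. Then~$(p,\up) \in I$ (resp.~$(p,\dn) \in I$).
\end{enumerate}
\end{lemma}

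\begin{proof}
(i) For opposite marks, both products count the same layerings~$(\{y\},X,\{x\})$. For equal marks and~$|p-p'| > \kappa$, the two added dots lie in clusters too far apart to be joined by an edge. They can thus be exchanged in the layering.

(ii) Add to the caterpillar~$P$ dots of the required types. The new dots marked~$\dn$ are minimal and those marked~$\up$ are maximal, so they can be removed in any order. The resulting caterpillar thus appears in the product.

(iii) Apply Lemma~\ref{lem:thicken} to the copy of~$P$ in the block, and delete all added dots but this one.
\end{proof}

Write~$T^{(r)}$ for an operator~$T$ acting on the $r$th factor of~$U^{\otimes 3}$. For~$1 \le r < r' \le 3$, let
\[
\Pi_{rr'} = \prod \big( T^{(r)}_{p,\epsilon} - T^{(r')}_{p',\epsilon'} \big)^2,
\]
where the product runs over all~$(p,\epsilon), (p',\epsilon') \in I$ such that~$\epsilon \ne \epsilon'$, $m_r$ divides~$p$, and~$m_{r'}$ divides~$p'$. Since all~$m_r$ exceed~$\kappa$, the operators in~$\Pi_{12}, \Pi_{13}, \Pi_{23}$ commute pairwise by Lemma~\ref{lem:operators}\,(i). We set
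\[
\xi = \Pi_{12} \, \Pi_{13} \, \Pi_{23} \, (\M_P \otimes \M_P \otimes \M_P).
\]

\begin{lemma}
\label{lem:nonzero}
The symmetrization of~$\xi$ is non-zero.
\end{lemma}

\begin{proof}
Expand~$\xi$ by choosing one operator in each linear factor. Let~$e_{rr'}$ be the number of linear factors of~$\Pi_{rr'}$, which is even. Let~$j_{rr'}$ count those in which we choose the operator acting on the $r$th tensor factor, and let~$n_r$ be the total number of dots added to that tensor factor.

The quantity~$n_1^2 + n_2^2 + n_3^2$ is strictly convex in each~$j_{rr'}$. It is therefore maximal only for choices where each~$j_{rr'}$ is~$0$ or~$e_{rr'}$. These choices have sign~$+$. By Lemma~\ref{lem:operators}\,(ii), each gives a non-zero tensor with non-negative coefficients. Symmetrization preserves~$n_1^2 + n_2^2 + n_3^2$, so these tensors cannot cancel.
\end{proof}

\begin{lemma}
\label{lem:cancel}
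The tangled terms of~$J(\xi)$ cancel.
\end{lemma}

\begin{proof}
We use the notation of~\eqref{eq:bracket}, and number the clusters so that~$o(Y) = 0$. Group the tangled terms according to the bracket of~$J$ they come from, the order of the layering, and the integers~$a = o(Z)$ and~$b = o(X)$. The sign is constant on each group, and the sum of the terms of a group defines a linear map~$\mu : U^{\otimes 3} \to A$. We show that~$\mu(\xi) = 0$ for each non-empty group. By~(C1) and~(C2), we have
\[
k/2 \le a \le k + \kappa + 1
\qquad\text{and}\qquad
-(k/2 + \kappa + 3) < b < a + k/2 + \kappa + 3.
\]
We assume that~$b \le a/2$. The other case is obtained by exchanging the roles of~$Y$ and~$Z$, and reflecting the cluster numbers by~$q \mapsto a + k - q$.

\para{Step 1}
We first find a cluster shared by~$X$ and~$Y$ and far from~$Z$. Consider the integers~$q$ with
\[
\max(0,b) < q < \min(k, \, b+k, \, a-\kappa).
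\]
There are at least~$k/2 - \kappa - 4$ of them if~$b \le 0$, and at least~$a/2 - \kappa - 2 \ge k/4 - \kappa - 2$ if~$b > 0$. In both cases, they include~$m_1m_2m_3$ consecutive integers.

Let~$r$ and~$r'$ be the tensor factors corresponding to~$X$ and~$Y$. By the Chinese remainder theorem, we can choose~$q$ such that~$m_r$ divides~$p = q - b$ and~$m_{r'}$ divides~$q$. By Lemma~\ref{lem:clusters}, in every term of the group, cluster~$q$ is both the set of light dots in the inner site~$p$ of~$X$ and the set of light dots in the inner site~$q$ of~$Y$. By~(C3), no edge joins this cluster to~$Z$.

\para{Step 2}
We now move a dot of this cluster from one block to the other. Suppose that~$X$ precedes~$Y$ in the layering; otherwise exchange~$\dn$ and~$\up$ in what follows. In any term of the group, cluster~$q$ contains a dot of~$X$ and a dot of~$Y$. Lemma~\ref{lem:operators}\,(iii) thus shows that~$(p,\up)$ and~$(q,\dn)$ belong to~$I$. Since the operators defining~$\xi$ commute, $\xi$ is in the image of~$T^{(r)}_{p,\up} - T^{(r')}_{q,\dn}$. It remains to check that
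\[
\mu \circ T^{(r)}_{p,\up} = \mu \circ T^{(r')}_{q,\dn}.
\]

On a tensor of basis elements, both sides count layerings of a connected admissible permutation into three blocks~$X,Y,Z$ with the given patterns and one extra light dot~$x$ in cluster~$q$. On the left side, $x$ comes immediately after~$X$ in the layering, and the conditions defining the group bear on~$X \cup \{x\}, Y, Z$. On the right side, $x$ comes immediately before~$Y$, and they bear on~$X, Y \cup \{x\}, Z$.

Only~$Z$ can lie between~$X$ and~$Y$ in the layering. As no edge joins~$x$ to~$Z$, moving~$x$ across~$Z$ is a bijection between the two kinds of layerings. Adding~$x$ to~$X$ or to~$Y$ changes neither their ranges, nor their cores, nor the numbers~$o(X)$ and~$o(Y)$. It does not change the edges between~$Y$ and~$Z$ either. The bijection therefore preserves all conditions defining the group.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
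If~(iii) fails, then so does~(FL). This follows from Lemma~\ref{lem:short} when a short arc is missing, from Lemma~\ref{lem:rigid} in the two rigid cases, and from Proposition~\ref{prop:criterion} with Lemmas~\ref{lem:nonzero} and~\ref{lem:cancel} otherwise. Hence~$A$ is not free over any field, and~$H_L$ is not cofree.
\end{proof}

\section{Twin Cambrian trees}

We end with an independent question. Two $\varepsilon$-Cambrian trees are \emph{twin} if the first one and the reverse of the second one have a common linear extension. Twin trees have opposite canopies. The converse is known for constant signatures~\cite{Gir} and is conjectured in~\cite[Part~2]{CP} for all signatures.

\begin{proposition}
For any signature~$\varepsilon \in \pm^n$, two $\varepsilon$-Cambrian trees with opposite canopies are twin.
\end{proposition}

\begin{proof}
The linear extensions of the first tree form an $\varepsilon$-Cambrian class~$C$. Those of the reverse of the second tree form a $(-\varepsilon)$-Cambrian class~$C'$. The hypothesis says that each pair~$i, i+1$ appears in the same order in~$C$ and in~$C'$. We show by induction on~$n$ that~$C \cap C' \ne \varnothing$. The case~$n = 1$ is trivial.

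Deleting~$n$ maps a Cambrian class into a Cambrian class, and we claim that it maps onto it. Let~$\tau$ be in the class. Suppose that two letters~$a,c$ are consecutive after deletion of~$n$, and can be exchanged there because of an intermediate value~$b$. If~$n$ stands between~$a$ and~$c$ in~$\tau$, the same value~$b$ allows us to exchange~$n$ with~$\min(a,c)$. We can thus assume that~$a$ and~$c$ are consecutive in~$\tau$, and exchange them. This proves the claim.

By induction, some permutation~$\sigma$ of~$[n-1]$ extends both to an element of~$C$ and to an element of~$C'$. Suppose that~$n$ is after~$n-1$ in these classes. The value~$n-1$ is positive for one of the two signatures, say that of~$C'$. All insertions of~$n$ in~$\sigma$ after~$n-1$ are then congruent for this signature, so they all belong to~$C'$. One of them belongs to~$C$. If~$n$ is before~$n-1$, we use instead the signature for which~$n-1$ is negative.
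\end{proof}

\end{document}
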